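\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathbb{E}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1. }}{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1} }
\begin{document}

\begin{center}
\Large The Hardy--Littlewood majorant problem\\ and a cone modulo a prime
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $\Lambda\subseteq\{1,\dots,N\}$. Green and Ruzsa, and independently Mockenhaupt and Schlag, showed that changing signs in $\sum_{n\in\Lambda}e(n\theta)$ can multiply its $L^3$ norm by a power of $N$. We give a short proof in which $\Lambda$ consists of three-digit numbers in a prime base and the signs are Legendre symbols. It needs no numerical input and no product construction, and it gives every exponent below $1/18$. No exponent above $1/18$ is possible.
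\end{abstract}

\head{1. Introduction.}
Write $e(\theta)=e^{2\pi i\theta}$. For $p\geq2$, let $B_p(N)$ be the least constant such that
\[
\Big\Vert\sum_{n\in\Lambda}a_ne(n\theta)\Big\Vert_p\;\leq\;B_p(N)\,\Big\Vert\sum_{n\in\Lambda}e(n\theta)\Big\Vert_p
\]
whenever $\Lambda\subseteq\{1,\dots,N\}$ and $|a_n|\leq1$, the norms being those of $L^p[0,1]$. Parseval's identity gives $B_p(N)=1$ when $p$ is an even integer. The majorant problem concerns the growth of $B_p(N)$ for other $p$.

Hardy and Littlewood \cite{HL} found that $B_3(N)$ can exceed $1$. Boas \cite{Boas} extended this to all $p$ other than the even integers, and Bachelis \cite{Bach} showed that $B_p(N)$ is then unbounded. Mockenhaupt \cite{Mock} obtained a lower bound $\exp(c\log N/\log\log N)$, and pointed out that an upper bound $O_\epsilon(N^\epsilon)$ would imply the restriction conjecture. Green and Ruzsa \cite{GR} ruled out such a bound by proving that $B_3(N)\gg N^\eta$ for a small computable $\eta>0$. They also showed that $B_3(N)\ll N^{1/18}$. Independently, Mockenhaupt and Schlag \cite{MS} proved power growth for every $p>2$ that is not an even integer.

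These proofs of power growth amplify a small example. In \cite{GR} one first checks, numerically, that $1+e(\theta)-e(3\theta)$ has a slightly larger $L^3$ norm than $1+e(\theta)+e(3\theta)$. One then multiplies about $\log N/\log D$ dilates of each polynomial by powers of a base $D$. Finally one approximates the factors from above and below by functions that decouple, taking $D$ so large that the errors do not swallow the initial gain.

Here we use instead a single example in which the gain is already a power of $N$, and can be read off from the roots of a quadratic.

\begin{theorem}\label{main}
For $N\geq2$ we have $B_3(N)\gg N^{1/18}(\log N)^{-6}$. In particular, $B_3(N)\gg_\eta N^\eta$ for every $\eta<1/18$.
\end{theorem}

The example is described in \S2 and verified in \S3. The only theorem quoted there, beyond Parseval's identity and the triangle inequality, is Bertrand's postulate. In \S4, which is not needed for Theorem \ref{main}, we remove the logarithm and treat other values of $p$.

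The example comes from restriction theory over finite fields. Mockenhaupt and Tao \cite{MT} showed that the cone in $\F_q^3$ has no extension estimate below $L^4$, even for bounded functions, by using the half of a cone on which one coordinate is a square; see also \cite[\S\S2--3]{KLP}. Lemma \ref{cone} below is essentially that calculation, set beside the known Fourier transform of the whole cone. The use of sampling to pass between finite fields and tori also appears in \cite[\S3]{MT}, and Lemma \ref{transfer} combines classical trigonometric interpolation with the periodicity argument familiar from Riesz products. What we add is the observation that these ingredients settle the growth of $B_3(N)$. We know of no earlier lower bound with the exponent $1/18$.

\head{2. The construction.}
Since $B_3(N)\geq1$, we may assume that $N\geq27$. Let $q$ be the largest prime with $q^3\leq N$. Then $q$ is odd, and $q>N^{1/3}/2$ by Bertrand's postulate. Identify $\F_q$ with $\{0,\dots,q-1\}$, and let $\chi$ be the Legendre symbol modulo $q$. Consider the cone
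\[
C=\{(t,ts,ts^2):s,t\in\F_q,\ t\neq0\}\subseteq\F_q^3,
\]
noting that different pairs $(s,t)$ give different points. Reading the coordinates as digits in base $q$, we put
\[
\Lambda=\{x+qy+q^2z:(x,y,z)\in C\}\subseteq\{1,\dots,N\},\qquad a_n=\chi(n).
\]
Let $F(\theta)=\sum_{n\in\Lambda}e(n\theta)$ and $f(\theta)=\sum_{n\in\Lambda}a_ne(n\theta)$. Since $\chi(x+qy+q^2z)=\chi(x)$, we have
\[
F(\theta)=G(\theta,q\theta,q^2\theta),\qquad f(\theta)=g(\theta,q\theta,q^2\theta),
\]
where
\begin{align*}
G(\alpha,\beta,\gamma)&=\sum_{(x,y,z)\in C}e(x\alpha+y\beta+z\gamma),\\
g(\alpha,\beta,\gamma)&=\sum_{(x,y,z)\in C}\chi(x)\,e(x\alpha+y\beta+z\gamma).
\end{align*}

\head{3. Verifying the construction.}
We compare $G$ and $g$ at the points with denominator $q$, and then show that these points are representative. Write $\Av$ for an average in which each variable ranges over $\{0,\dots,q-1\}$, and set
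\[
[H]=\big(\Av_{u,v,w}|H(u/q,v/q,w/q)|^3\big)^{1/3}.
\]

\begin{lemma}\label{cone}
We have $[G]\ll q$ and $[g]\gg q^{7/6}$.
\end{lemma}

\begin{proof}
Associate with $(u/q,v/q,w/q)$ the polynomial $P(s)=u+vs+ws^2$ over $\F_q$. At this point
\[
G=\sum_s\sum_{t\neq0}e\big(tP(s)/q\big)=q\,\big(\#\{s:P(s)=0\}-1\big).
\]
A nonzero $P$ has at most two roots, so $|G|\leq q$ except at the origin, where $|G|\leq q^2$. Hence $[G]^3\leq2q^3$.

Next, the Gauss sum $\tau(b)=\sum_t\chi(t)e(tb/q)$ satisfies $\tau(b)=\chi(b)\tau(1)$. Parseval's identity gives $\sum_b|\tau(b)|^2=q(q-1)$, so $|\tau(1)|=\sqrt q$. Thus
\[
|g|=\Big|\sum_s\tau(P(s))\Big|=\sqrt q\,\Big|\sum_s\chi(P(s))\Big|.
\]
If $P(s)=c(s-r)^2$ with $c\neq0$, there is no cancellation in the last sum, and $|g|=(q-1)\sqrt q$. There are $q(q-1)$ such polynomials, so
\[
[g]^3\geq q^{-3}\cdot q(q-1)\cdot(q-1)^3q^{3/2}\gg q^{7/2}.
\]
\end{proof}

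\begin{lemma}\label{transfer}
Let $H$ be a trigonometric polynomial with frequencies in $\{0,\dots,q-1\}^3$, and put $L=3+\log q$. Then
\[
L^{-3}[H]\;\leq\;\Vert H(\theta,q\theta,q^2\theta)\Vert_3\;\leq\;L^3[H].
\]
\end{lemma}

\begin{proof}
First let $h$ be a trigonometric polynomial in one variable, with frequencies in $\{0,\dots,q-1\}$, and put $K(\phi)=\Av_x\,e(x\phi)$. Then
\[
h(\theta+\phi)=\sum_{j=0}^{q-1}K(\phi-j/q)\,h(\theta+j/q),
\]
as one checks on each monomial. Summing the geometric series gives $|K(\phi)|\leq\min(1,1/(2q\Vert\phi\Vert))$, where $\Vert\phi\Vert$ is the distance from $\phi$ to $\mathbb{Z}$. Hence $\sum_j|K(\phi-j/q)|\leq2+\sum_{k=1}^{q}1/k\leq L$. The function $M(\theta)=(\Av_u|h(\theta+u/q)|^3)^{1/3}$ has period $1/q$, so the triangle inequality gives $M(\theta+\phi)\leq LM(\theta)$ for all $\theta$ and $\phi$. In particular,
\begin{equation}\label{shift}
\Av_u|h(\theta+u/q)|^3\;\approx\;\Av_u|h(u/q)|^3\qquad\text{for all }\theta,
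\end{equation}
where $\approx$ means that each side is at most $L^3$ times the other.

Now replacing $\theta$ by $\theta+u/q$ changes only the first argument of $H(\theta,q\theta,q^2\theta)$. We average over $u$, apply \eqref{shift} in that argument, and take $q\theta$ as the new variable of integration:
\begin{align*}
\int_0^1|H(\theta,q\theta,q^2\theta)|^3\,d\theta
&=\int_0^1\Av_u|H(\theta+u/q,q\theta,q^2\theta)|^3\,d\theta\\
&\approx\Av_u\int_0^1|H(u/q,\theta,q\theta)|^3\,d\theta.
\end{align*}
The same step in the second and third arguments gives
\[
\Av_u\int_0^1|H(u/q,\theta,q\theta)|^3\,d\theta
\;\approx\;\Av_{u,v}\int_0^1|H(u/q,v/q,\theta)|^3\,d\theta
\;\approx\;[H]^3.
\]
Taking cube roots completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the two lemmas,
\[
B_3(N)\;\geq\;\frac{\Vert f\Vert_3}{\Vert F\Vert_3}\;\geq\;\frac{[g]}{L^6[G]}\;\gg\;\frac{q^{1/6}}{L^6}\;\gg\;\frac{N^{1/18}}{(\log N)^6}.
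\]
\end{proof}

\head{4. Further remarks on the exponent.}
The logarithm disappears if one quotes the Marcinkiewicz--Zygmund inequality \cite[Ch.~X, \S7]{Zyg}. This states that if $1<p<\infty$ and $h$ has frequencies in $\{0,\dots,q-1\}$, then
\begin{equation}\label{mz}
\Av_u|h(u/q)|^p\;\asymp_p\;\Vert h\Vert_p^p,
\end{equation}
with constants independent of $q$ and $h$. Polynomials of higher degree then handle every $p>2$ that is not an even integer.

\begin{theorem}\label{general}
Let $m\geq1$ be an integer, let $2m<p<2m+2$, and put $d=2m+1$ and $\delta=\min(p-2m,\,2m+2-p)$. Then
\[
B_p(N)\gg_pN^{\delta/(2pd)}.
\]
If $p\geq3$ is an odd integer, then $B_p(N)\asymp_pN^{1/(2p^2)}$. In particular, $B_3(N)\asymp N^{1/18}$.
\end{theorem}

\begin{proof}
Let $q$ be the largest prime with $q^d\leq N$; we may assume that $q>2m$. Repeat the construction of \S2 with $d$ digits and with
\[
C=\{(t,ts,\dots,ts^{2m}):s,t\in\F_q,\ t\neq0\}.
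\]
Let $[H]$ now denote the $L^p$ mean of $H$ over the $q^d$ points with denominator $q$. Applied to $h$ and to its translates, \eqref{mz} gives \eqref{shift} with $p$th powers and with constants depending only on $p$. The step in the proof of Lemma \ref{transfer}, performed $d$ times, therefore shows that $\Vert F\Vert_p\asymp_p[G]$ and $\Vert f\Vert_p\asymp_p[g]$.

The formulae for $G$ and $|g|$ in the proof of Lemma \ref{cone} still hold, with $P$ ranging over the polynomials of degree at most $2m$. Thus $|G|\leq2mq$ except at the origin, where $|G|\leq q^2$. Also $|g|\geq(q-m)\sqrt q$ for each of the $(q-1)q^m$ polynomials $P=cR^2$ with $c\neq0$ and $R$ monic of degree $m$. Hence
\[
[G]^p\ll_pq^p+q^{2p-d},\qquad[g]^p\gg_pq^{3p/2-m}.
\]
It follows that $B_p(N)^p\gg_pq^{\delta/2}\gg_pN^{\delta/(2d)}$. For odd $p$ we have $d=p$ and $\delta=1$, which is the stated lower bound.

The matching upper bound is the argument of \cite{GR}, which is adapted there from \cite{Mock}. Let $p$ be odd, let $\Lambda\subseteq\{1,\dots,N\}$ and $|a_n|\leq1$ be arbitrary, and define $F$ and $f$ as before. Since $p\pm1$ are even, the Cauchy--Schwarz inequality and $B_{p\pm1}(N)=1$ give
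\[
\Vert f\Vert_p^{2p}\;\leq\;\Vert f\Vert_{p-1}^{p-1}\Vert f\Vert_{p+1}^{p+1}\;\leq\;\Vert F\Vert_{p-1}^{p-1}\Vert F\Vert_{p+1}^{p+1}\;\leq\;|\Lambda|\,\Vert F\Vert_p^{2p-1}.
\]
As $|F(\theta)|\geq|\Lambda|/2$ for $|\theta|\leq1/(6N)$, we have $|\Lambda|\ll N^{1/p}\Vert F\Vert_p$. Therefore $\Vert f\Vert_p\ll N^{1/(2p^2)}\Vert F\Vert_p$.
\end{proof}

For $2<p<4$, Theorem \ref{general} gives the exponent $\min(p-2,4-p)/(6p)$, while the upper bound in \cite{GR} has exponent $(p-2)(4-p)/(2p^2)$. These agree only at $p=3$, and we do not know the true order of $B_p(N)$ elsewhere in this range.

\begin{thebibliography}{9}
\bibitem{Bach} G. F. Bachelis, \emph{On the upper and lower majorant properties in $L^p(G)$}, Quart. J. Math. Oxford (2) \textbf{24} (1973), 119--128.
\bibitem{Boas} R. P. Boas, \emph{Majorant problems for trigonometric series}, J. Analyse Math. \textbf{10} (1962/63), 253--271.
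\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{On the Hardy--Littlewood majorant problem}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 511--517.
\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Notes on the theory of series (XIX): a problem concerning majorants of Fourier series}, Quart. J. Math. \textbf{6} (1935), 304--315.
\bibitem{KLP} D. Koh, S. Lee and T. Pham, \emph{On the finite field cone restriction conjecture in four dimensions and applications in incidence geometry}, arXiv:2004.06593.
\bibitem{Mock} G. Mockenhaupt, \emph{Bounds in Lebesgue spaces of oscillatory integral operators}, Habilitationsschrift, Siegen, 1996.
\bibitem{MS} G. Mockenhaupt and W. Schlag, \emph{On the Hardy--Littlewood majorant problem for random sets}, J. Funct. Anal. \textbf{256} (2009), 1189--1237.
\bibitem{MT} G. Mockenhaupt and T. Tao, \emph{Restriction and Kakeya phenomena for finite fields}, Duke Math. J. \textbf{121} (2004), 35--74.
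\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, Vol.~II, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
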